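\documentclass[a4paper,10pt]{article}

\usepackage{amssymb,amsfonts,amsmath,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}_\sigma}
\newcommand{\cqd}{\nopagebreak\hfill\fbox{ }\bigskip}

\begin{document}

\title{A short proof of the Ruelle Theorem and the Variational Principle for one-dimensional Lattice Systems with a general a-priori probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Lopes, Mengue, Mohr and Souza proved a Variational Principle for H\"older potentials on $M^\N$, where $M$ is a compact metric space carrying an a-priori probability. We give a short proof of their theorem, including the Ruelle Theorem on which it rests.

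The main step is to show directly that the quotient $\LL_A^n f/\LL_A^n 1$ tends to a constant. Its minimum increases, its maximum decreases, and a Harnack inequality forces the two limits to agree. The eigenvalue, the eigenfunction, the Gibbs measure and their uniqueness are all derived from this limit. No fixed point theorem, contracted metric or martingale is used. A few more lines show that the Gibbs measure is the only equilibrium state.

\section{Introduction}

The spins take values in a compact metric space $(M,d_M)$, on which a Borel probability $\nu$ (the {\it a-priori} probability) is given. The configurations form the compact space $\BB=M^\N$, with distance
\[ d(x,y)=\sum_{n\geq 1}2^{-n}d_M(x_n,y_n), \]
diameter $D$, and shift $\sigma(x_1,x_2,\dots)=(x_2,x_3,\dots)$. We write $\CC$ for the continuous real functions on $\BB$, $\CC^+$ for the strictly positive ones, and $\MM$ for the $\sigma$-invariant Borel probabilities. For a fixed $0<\alpha\leq 1$, the H\"older space $H_\alpha$ consists of the functions with
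\[ |A|_\alpha=\sup_{x\neq y}\frac{|A(x)-A(y)|}{d(x,y)^\alpha}<\infty. \]
The Ruelle operator of a potential $A\in H_\alpha$ is
\[ \LL_A f(x)=\int_M e^{A(ax)}f(ax)\,d\nu(a),\qquad ax=(a,x_1,x_2,\dots), \]
and its dual acts on measures by $\int f\,d\LL_A^*\mu=\int \LL_Af\,d\mu$.

The main theorem of \cite{LMMS} is the Variational Principle (Theorem 3 there). It says that the pressure of $A$ is the logarithm of the maximal eigenvalue of $\LL_A$, and that the Gibbs measure of $A$ attains it. Most of the work lies in constructing this eigenvalue and this measure, that is, in the Ruelle Theorem (Theorems 1 and 2 there). We prove all three theorems, and keep their numbers.

\bigskip

Several proofs of the Ruelle Theorem are known.

\begin{itemize}
\item The proof in \cite{LMMS}, which extends \cite{BCLMS}, has three stages. The eigenfunction is a limit of fixed points of nonlinear contractions. The measure comes from the Schauder--Tychonoff theorem. Convergence of the iterates then needs another H\"older estimate, another compactness argument, and a maximum principle that uses the full support of $\nu$. For finite-to-one maps see \cite{PP}, \cite{Fan} and \cite{FJ}. In \cite{FJ} the eigenfunction is found without a fixed point theorem, and convergence is treated afterwards by a separate argument.

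\item The cone method (\cite{Bir}, \cite{Liv}, and recently \cite{CH}) needs an invariant cone, Birkhoff's contraction theorem, a bound on the projective diameter of the image of the cone, and a comparison of the projective metric with a norm.

\item Cioletti, Silva and Stadlbauer \cite{CSS}, following \cite{BS}, begin with quotients of iterates and obtain the eigenmeasure before the eigenfunction. This is the closest work to ours, and we proceed in the same order. They prove convergence through a H\"older estimate for a two-parameter family of Markov operators, a change of metric on $\BB$, and a contraction in the Wasserstein distance.

\item In Statistical Mechanics, a uniform comparison between boundary conditions, similar to Lemma \ref{harnack} below, is known to imply uniqueness of the Gibbs state (\cite{BLP}, \cite{Ge}). In the present setting this is done in \cite{CLS}. That argument passes through extremal Gibbs states and the tail sigma-algebra, and existence is obtained separately.
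\end{itemize}

Our purpose is to replace these arguments by Lemma \ref{ratio}, which compares two monotone sequences of real numbers. The saving comes from asking for very little: the constant in Lemma \ref{harnack} is the same for all positive functions, but the time after which it is valid may depend on the function. Hence the regularity of $\LL_A^nf$, for a general $f$, never has to be followed along the iteration. The whole proof uses one distortion estimate, one application of the Arzel\`a--Ascoli theorem and the Riesz Representation Theorem. The contraction methods also give an exponential rate of convergence. This is not part of the three theorems, and we do not prove it.

The two devices in Lemma \ref{ratio} are classical. Following the maximum and the minimum of successive averages goes back to Markov, and for quotients see Hopf \cite{Ho}. Subtracting the infimum and applying Harnack's inequality is the usual proof of Liouville's theorem for positive harmonic functions. Our contribution is the observation that, combined, they are enough for the Ruelle Theorem.

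Section \ref{ruelle} contains the Ruelle Theorem and section \ref{variational} the Variational Principle. There we also prove uniqueness of the equilibrium state. This was established by Aguiar, Cioletti and Ruviaro \cite{ACR}, by identifying the entropy with the specific entropy and using relative entropy and the DLR equations. Here it follows from a first order expansion.

\section{Ruelle operator}\label{ruelle}

In this section $A\in H_\alpha$ is fixed and $\LL=\LL_A$. For a word $a\in M^n$, let $ax$ be the sequence formed by $a$ followed by $x$. Then
\begin{equation}\label{contract}
d(ax,ay)=2^{-n}d(x,y).
\end{equation}
The case $n=1$ shows that $\LL$ maps $\CC$ to $\CC$ and $H_\alpha$ to $H_\alpha$. Clearly $\LL$ preserves inequalities and strict positivity, and is continuous in the uniform norm. With $S_nA=\sum_{k=0}^{n-1}A\circ\sigma^k$, its iterates are
\[ \LL^nf(x)=\int_{M^n}e^{S_nA(ax)}f(ax)\,d\nu^n(a). \]
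Put $K=|A|_\alpha\sum_{j\geq1}2^{-j\alpha}$. By \eqref{contract}, applied to the suffixes of $a\in M^n$, we have the usual distortion estimate
\begin{equation}\label{distortion}
|S_nA(ax)-S_nA(ay)|\leq K\,d(x,y)^\alpha .
\end{equation}

\begin{lemma}[Harnack inequality]\label{harnack}
Let $C=2e^{KD^\alpha}$. For each $g\in\CC^+$ we have
\[ \max\LL^ng\leq C\min\LL^ng\qquad\text{for all sufficiently large } n. \]
\end{lemma}

\noindent{\bf Proof:} The function $\log g$ is uniformly continuous. By \eqref{contract}, once $n$ is large, $g(ax)\leq 2g(ay)$ for all $a\in M^n$ and all $x,y\in\BB$. With \eqref{distortion} this gives $e^{S_nA(ax)}g(ax)\leq Ce^{S_nA(ay)}g(ay)$. Integrate in $a$.
\cqd

\begin{lemma}\label{ratio}
For each $f\in\CC$, the quotient $\LL^nf/\LL^n1$ converges uniformly to a constant $\rho(f)$, and $\min f\leq\rho(f)\leq\max f$.
\end{lemma}

\noindent{\bf Proof:} Let $p_n$ and $q_n$ be the minimum and the maximum of the quotient. Applying $\LL$ to
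\[ p_n\,\LL^n1\leq\LL^nf\leq q_n\,\LL^n1 \]
gives $p_n\leq p_{n+1}\leq q_{n+1}\leq q_n$. So $p_n\uparrow p$ and $q_n\downarrow q$, where $\min f\leq p\leq q\leq\max f$. We must show that $q\leq p$.

Take $t<p$, and $k$ with $p_k>t$. Then $g=\LL^k(f-t)$ belongs to $\CC^+$, and for $n\geq k$
\[ \frac{\LL^nf}{\LL^n1}-t=\frac{\LL^{n-k}g}{\LL^n1}. \]
Lemma \ref{harnack}, applied to $g$ and to $1$, gives $q_n-t\leq C^2(p_n-t)$ for large $n$. Hence
\[ q-t\leq C^2(p-t). \]
The constant $C$ does not depend on $t$, so letting $t\uparrow p$ we get $q\leq p$.
\cqd

The functional $\rho$ is linear and positive, and $\rho(1)=1$. By the Riesz Representation Theorem it is a Borel probability on $\BB$.

\begin{theorem}\label{eigen}
There are $\lambda_A>0$ and a strictly positive $\psi_A\in H_\alpha$, with $\max\psi_A=1$, such that $\LL\psi_A=\lambda_A\psi_A$. With $\rho_A=\rho/\rho(\psi_A)$ we have, for every $f\in\CC$,
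\begin{equation}\label{limit}
\lambda_A^{-n}\LL^nf\to\psi_A\int f\,d\rho_A\qquad\text{uniformly}.
\end{equation}
The eigenvalue $\lambda_A$ is simple, every other complex eigenvalue has smaller modulus, and every eigenfunction in $\CC^+$ is a multiple of $\psi_A$.
\end{theorem}

\noindent{\bf Proof:} Let $u_n=\log\LL^n1-\max\log\LL^n1$. Then $\max u_n=0$, and $|u_n|_\alpha\leq K$ by \eqref{distortion}. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a function $u$ with the same two properties. Put $\psi_A=e^u$ and $\lambda_A=\rho(\LL1)>0$. Lemma \ref{ratio} gives
\[ \frac{\LL e^{u_n}}{e^{u_n}}=\frac{\LL^n(\LL1)}{\LL^n1}\to\lambda_A, \]
and along the subsequence we obtain $\LL\psi_A=\lambda_A\psi_A$. Since $\rho(\psi_A)>0$, the same lemma gives the uniform limit
\[ \frac{\LL^nf}{\lambda_A^n\psi_A}=\frac{\LL^nf/\LL^n1}{\LL^n\psi_A/\LL^n1}\to\frac{\rho(f)}{\rho(\psi_A)}, \]
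which is \eqref{limit}.

Now let $\LL f=zf$, with $f\neq0$ continuous and complex valued. By \eqref{limit}, $(z/\lambda_A)^nf\to\psi_A\int f\,d\rho_A$. If the integral vanishes, then $|z|<\lambda_A$. If it does not, as is the case for $f\in\CC^+$, then $(z/\lambda_A)^n$ has a nonzero limit. Thus $z=\lambda_A$ and $f=\psi_A\int f\,d\rho_A$.
\cqd

A potential $B\in H_\alpha$ is {\it normalized} when $\LL_B1=1$. Let $\NN$ be the set of these potentials. As $\sigma$ is Lipschitz, the function
\[ \bar A=A+\log\psi_A-\log\psi_A\circ\sigma-\log\lambda_A \]
is in $H_\alpha$. It satisfies
\begin{equation}\label{conj}
\LL_{\bar A}^nf=\frac{\LL^n(\psi_Af)}{\lambda_A^n\psi_A},
\end{equation}
so $\bar A\in\NN$. If $A$ is already normalized, then Theorem \ref{eigen} gives $\psi_A=1$, $\lambda_A=1$ and $\bar A=A$. The probability $\mu_A=\psi_A\rho_A$ is the {\bf Gibbs measure} of $A$.

\begin{theorem}\label{gibbs}
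For every $A\in H_\alpha$:

(a) $\LL_{\bar A}^nf\to\int f\,d\mu_A$ uniformly, for each $f\in\CC$;

(b) $\mu_A$ is the only probability fixed by $\LL_{\bar A}^*$, and $\mu_A\in\MM$;

(c) $\LL_A^*\rho_A=\lambda_A\rho_A$.
\end{theorem}

\noindent{\bf Proof:} Item (a) is \eqref{conj} combined with \eqref{limit}. Replacing $f$ by $\LL_{\bar A}f$ does not change the limit in (a), so $\mu_A$ is fixed. If $\mu$ is any fixed probability, then $\int f\,d\mu=\int\LL_{\bar A}^nf\,d\mu\to\int f\,d\mu_A$, so $\mu=\mu_A$. Integrating $\LL_{\bar A}(f\circ\sigma)=f$ against $\mu_A$ shows that $\mu_A$ is invariant. For (c), replace $f$ by $\LL f$ in \eqref{limit}.
\cqd

\noindent{\bf Remark:} We did not assume that $\nu$ has full support. Also, the same proofs apply to a continuous $A$ that satisfies \eqref{distortion} with right hand side $\omega(d(x,y))$, where $\omega$ is bounded and $\omega(r)\to0$ as $r\to0$. In that case $\psi_A$ and $\bar A$ are continuous instead of H\"older. For the Ruelle Theorem under such conditions of Walters type, see \cite{CS}.

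\section{Entropy and Variational Principle}\label{variational}

We use the entropy and the pressure of \cite[Definitions 2 and 3]{LMMS}.

\begin{definition}
The entropy of $\mu\in\MM$ and the pressure of $A\in H_\alpha$ are
\[ h(\mu)=\inf_{B\in H_\alpha}\Big\{\log\lambda_B-\int B\,d\mu\Big\},\qquad
P(A)=\sup_{\mu\in\MM}\Big\{h(\mu)+\int A\,d\mu\Big\}. \]
An equilibrium state for $A$ is a measure $\mu\in\MM$ at which the supremum is reached.
\end{definition}

For invariant $\mu$ we have $\int\bar B\,d\mu=\int B\,d\mu-\log\lambda_B$. Since $B\mapsto\bar B$ maps $H_\alpha$ onto $\NN$,
\begin{equation}\label{entropy}
h(\mu)=-\sup_{B\in\NN}\int B\,d\mu .
\end{equation}

The next lemma tells which potentials attain this supremum. Its first half is Gibbs' inequality. The second half is needed only for uniqueness. It is a one-step form of the tangent functional argument (\cite{Is}, \cite{GKLM}), of the kind used for Markov kernels by Donsker and Varadhan \cite{DV}.

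\begin{lemma}\label{maximizer}
Let $G\in\NN$ and $\mu\in\MM$. Then $\LL_G^*\mu=\mu$ if and only if
\begin{equation}\label{ineq}
\int B\,d\mu\leq\int G\,d\mu\qquad\text{for all } B\in\NN.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Suppose $\LL_G^*\mu=\mu$, and let $B\in\NN$. From $s\leq e^s-1$ and $\LL_G(e^{B-G})=\LL_B1=1$ we get
\[ \int(B-G)\,d\mu\leq\int e^{B-G}\,d\mu-1=\int\LL_G(e^{B-G})\,d\mu-1=0. \]

Conversely, suppose \eqref{ineq} holds, and let $f\in H_\alpha$ and $t\in\R$. The H\"older potential
\[ B=G+tf-\big(\log\LL_Ge^{tf}\big)\circ\sigma \]
is normalized, because $\LL_B1=\LL_Ge^{tf}/\LL_Ge^{tf}$. As $t\to0$ we have $\LL_Ge^{tf}=1+t\LL_Gf+O(t^2)$ uniformly on $\BB$. So \eqref{ineq} and the invariance of $\mu$ give
\[ t\int f\,d\mu\leq\int\log\LL_Ge^{tf}\,d\mu=t\int\LL_Gf\,d\mu+O(t^2). \]
Since $t$ can have either sign, $\int f\,d\mu=\int\LL_Gf\,d\mu$. By the Stone--Weierstrass theorem $H_\alpha$ is dense in $\CC$, and therefore $\LL_G^*\mu=\mu$.
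\cqd

In particular $h(\mu)=-\int G\,d\mu$ whenever $G\in\NN$ and $\LL_G^*\mu=\mu$. Thus $h$ agrees with the entropy assigned to Gibbs measures in \cite[Definition 1]{LMMS}.

\begin{theorem}[Variational Principle]\label{vp}
For every $A\in H_\alpha$, the maximal eigenvalue $\lambda_A$ of $\LL_A$ satisfies
\[ \log\lambda_A=P(A)=\sup_{\mu\in\MM}\Big\{h(\mu)+\int A\,d\mu\Big\}. \]
The supremum is reached at the Gibbs measure $\mu_A$, the unique probability fixed by $\LL_{\bar A}^*$, and at no other measure.
\end{theorem}

\noindent{\bf Proof:} Let $\mu\in\MM$. By \eqref{entropy} and $\int\bar A\,d\mu=\int A\,d\mu-\log\lambda_A$,
\[ \log\lambda_A-h(\mu)-\int A\,d\mu=\sup_{B\in\NN}\int(B-\bar A)\,d\mu . \]
The right hand side is nonnegative, since $\bar A\in\NN$. By Lemma \ref{maximizer} it is zero exactly when $\LL_{\bar A}^*\mu=\mu$. By Theorem \ref{gibbs}(b), exactly one $\mu\in\MM$ has this property, namely $\mu_A$.
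\cqd

The minimax form of the principle, Theorem 4 of \cite{LMMS}, also follows from \eqref{entropy}.

\begin{theorem}[Pressure as Minimax]
For all $A\in H_\alpha$ and $\mu\in\MM$,
\[ h(\mu)+\int A\,d\mu=\inf_{u\in\CC^+}\int\log\frac{\LL_Au}{u}\,d\mu . \]
Consequently $P(A)$ is the maximum of the right hand side over $\MM$.
\end{theorem}

\noindent{\bf Proof:} By density, the infimum may be restricted to $u\in\CC^+\cap H_\alpha$. For such $u$ the potential $B=A+\log u-(\log\LL_Au)\circ\sigma$ is normalized, and $\int\log(\LL_Au/u)\,d\mu=\int(A-B)\,d\mu$. Every $B\in\NN$ arises in this way, from $u=e^{B-A}$. Now apply \eqref{entropy}, and then Theorem \ref{vp}.
\cqd

\end{document}
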